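\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newcommand{\dd}{\,{\rm d}}
\newcommand{\gin}{g^{\rm in}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Rayleigh-Jeans stability: a short proof]{A short proof of the stability of Rayleigh-Jeans equilibria in the kinetic FPU equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Germain, La and Menegaki that non-singular Rayleigh-Jeans equilibria of the kinetic FPU equation are asymptotically stable. Instead of linearizing, we combine the entropy identity with a pointwise estimate on the reciprocal of the solution. The argument gives the optimal decay rate and applies to perturbations which do not vanish at zero frequency.
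\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The kinetic FPU equation}
The FPUT-$\beta$ chain is a line of particles in which neighbors interact through a quadratic plus quartic potential. When the quartic part is weak, the density $f(t,p)$ of phonons with wave number $p \in \mathbb{R}/2\pi\mathbb{Z}$ is expected to solve a kinetic equation; see \cite{LS08,GLM26} for the physical background. We take $p \in I = (0,2\pi)$, and the dispersion relation is $\omega(p) = |\sin \frac p2|$.

Phonons collide along \emph{nontrivial resonances}, that is, quadruples in $I^4$ such that
\begin{equation}\label{resonance}
p_0 + p_1 = p_2 + p_3 \bmod 2\pi, \qquad \omega_0 + \omega_1 = \omega_2 + \omega_3, \qquad \{p_0,p_1\} \neq \{p_2,p_3\}.
\end{equation}
A subscript $j$ on a function denotes evaluation at $p_j$. For $p_0 \neq p_2$, these conditions determine $p_1$ and $p_3$ (Lemma \ref{lemmaresonances}), which are from now on regarded as functions of $(p_0,p_2)$. The equation studied in \cite{GLM24} is
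\begin{equation}\label{KWE}
\partial_t f = \mathcal{C}[f], \qquad \mathcal{C}[f](p_0) = \int_I W f_0 f_1 f_2 f_3 \left( \frac 1{f_0} + \frac 1{f_1} - \frac 1{f_2} - \frac 1{f_3} \right) \dd p_2,
\end{equation}
where\footnote{This is the function $F_+$ of \cite{LS08} and of the appendix of \cite{GLM24}. In these papers $p_1$ is denoted by $h(p_0,p_2)$; we will not need the explicit formula for $h$.}
$$
W = \frac{\omega_0 \omega_1 \omega_2 \omega_3}{\sqrt{F_+}}, \qquad F_+ = \left( \cos \frac{p_0}2 + \cos \frac{p_2}2 \right)^2 + 4 \omega_0 \omega_2 .
$$
Its non-singular Rayleigh-Jeans (RJ) equilibria are
$$
\mathfrak{f}(p) = \frac{1}{\beta \omega(p) + \gamma}, \qquad \beta,\gamma > 0.
$$

\subsection{Main result and organization of the paper}

\begin{theorem}[Nonlinear stability]\label{mainthm}
Given $\beta,\gamma>0$, there is $\epsilon_0>0$ with the following property. Let $f(0) = \mathfrak{f}\,(1+\gin)$, where
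\begin{equation}\label{orthogonality}
\int_I \mathfrak{f} \gin \dd p = \int_I \omega \mathfrak{f} \gin \dd p = 0
\end{equation}
and $\| \gin \|_{L^\infty} < \epsilon_0$. Then \eqref{KWE} has a unique global solution $f = \mathfrak{f}\,(1+g)$ in $C^1([0,\infty),L^\infty)$. For all $t \geq 0$ and $\nu \in [0,1]$, it satisfies $\| g(t) \|_{L^\infty} \lesssim \| \gin \|_{L^\infty}$ and
$$
\| \omega^{\frac 12} g(t) \|_{L^\infty} + \| g(t) \|_{L^2} \lesssim \langle t \rangle^{-\frac 35 (\nu + \frac 12)} \| \omega^{-\nu} \gin \|_{L^\infty}.
$$
\end{theorem}

The main result of Germain, La and Menegaki \cite[Theorem 4]{GLM24} assumes \eqref{orthogonality} and $\epsilon = \| \omega^{-1/2} \gin \|_{L^\infty} < \epsilon_0$. It provides a global solution with $\| \omega^{1/2} g(t) \|_{L^\infty} \lesssim \epsilon \langle t \rangle^{-\frac 35 + \frac 1{1000}}$. Since $\omega \leq 1$, it is contained in the case $\nu = \frac 12$ of Theorem \ref{mainthm}, which also removes the loss $\frac 1{1000}$. The resulting rate is optimal (Remark \ref{remarkoptimal}).

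\textit{Section \ref{sectionLWP}} introduces the unknown $u = 1/f - 1/\mathfrak{f}$. Its equation is linear in $u$, up to a positive coefficient which depends on $f$. We only use that this coefficient is bounded above and below, so there will be no quadratic or cubic remainder to estimate. The relative entropy is comparable to $\|u\|_{L^2}^2$ and is nonincreasing.

\textit{Section \ref{sectionkernel}} contains the estimates on the collision kernel. In place of a spectral gap, we prove a weak coercivity inequality by a soft compactness argument. It carries no information on rates.

\textit{Section \ref{sectionnonlinear}} proves the theorem. Duhamel's formula bounds a weighted $L^\infty$ norm of $u$ by its $L^2$ norm, and the entropy gives the converse bound with a small constant. The decay rate is simply that of $\omega^\nu e^{-t \omega^{5/3}}$.

The elementary geometry of \eqref{resonance} is worked out in the appendix. No result on the kinetic equation is used without proof.

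\subsection{Comparison with earlier work}
The proof in \cite{GLM24} rests on the linearized semigroup. It establishes the compactness of two weighted integral operators, one of which calls for a delicate study of the zeros of a second Jacobian $F_-$, and deduces a weighted Poincar\'e inequality. It then splits the frequency domain in a time-dependent way, improves the decay exponent in three rounds, and finally treats the nonlinear terms perturbatively. None of these steps is needed here. The review \cite{GLM26} follows the same route. Menegaki and Xiang \cite{MX26} recently treated the spatially inhomogeneous equation, also through the linearized semigroup and with an arbitrarily small loss in the exponent $\frac 35$.

Several ingredients below are known. The description of the resonances and the classification of collisional invariants (Lemma \ref{lemmainvariants}) are due to Lukkarinen and Spohn \cite{LS08}, who also proved the $\omega^{5/3}$ law predicted by Pereverzev \cite{Per03} for $\gamma = 0$. Lemma \ref{lemmafrequency} and the last two relations in \eqref{identities} are from \cite{GLM24}, as is the idea of deriving weighted pointwise decay from $L^2$ decay in this problem. We include short proofs of what we use.

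The general strategy has precedents for the Boltzmann equation. Guo combined the relative entropy with an $L^\infty$ Duhamel estimate in \cite{Guo10}, and the nonlinear loss term is kept in the exponential factor in, for instance, \cite{DW17}. Proposition \ref{propcoercivity} is a weak Poincar\'e inequality in the spirit of R\"ockner and Wang \cite{RW01}, proved like Ehrling's lemma.

\section{Notations}
The parameters $\beta,\gamma>0$ are fixed. The constants $c$ and $C$, and those implicit in $\lesssim$ and $\sim$, depend on nothing else, except that $C_\eta$ also depends on $\eta$. We set $\langle t \rangle = 1+t$ and $c_j = \cos \frac{p_j}2$.

For a function $u$ on $I$, let
\begin{align*}
\Delta u &= u_0 + u_1 - u_2 - u_3, & D(u) &= \iint_{I^2} W (\Delta u)^2 \dd p_0 \dd p_2, \\
a(p_0) &= \int_I W \dd p_2, & Ku(p_0) &= \int_I W \big( |u_1| + |u_2| + |u_3| \big) \dd p_2 .
\end{align*}
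Finally, $\mathcal{N} = \operatorname{span}\{1,\omega\}$, and $\dist(u,\mathcal{N})$ is the distance in $L^2(I)$. Note that $\Delta \phi = 0$ for $\phi \in \mathcal{N}$.

\section{Local well-posedness and entropy}\label{sectionLWP}

Since $F_+ \geq 4 \omega_0 \omega_2$, we have $0 \leq W \leq \frac 12$. Together with the symmetries of Lemma \ref{lemmaresonances}(iv), this gives
\begin{equation}\label{boundD}
D(u) \lesssim \| u \|_{L^2}^2 .
\end{equation}
It also shows that $\mathcal{C}$ is a bounded cubic polynomial on $L^\infty$ (it is well defined on equivalence classes by Lemma \ref{lemmaresonances}(iii)). By Picard's theorem, bounded data have a unique maximal solution $f \in C^1([0,T_*),L^\infty)$, and $T_* = \infty$ if $f$ stays bounded.

\begin{lemma}[The reciprocal unknown]\label{lemmaentropy}
Let $f = \mathfrak{f}\,(1+g)$ be a solution on $[0,T]$ which satisfies \eqref{orthogonality} and $|g| \leq \frac 12$. Set
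$$
u = \frac 1f - \frac 1{\mathfrak{f}}, \qquad H(t) = \int_I \big( g - \log(1+g) \big) \dd p .
$$
Then $f \sim 1$, $|u| \sim |g|$, and
\begin{gather}
\partial_t u(p_0) = - \int_I W \frac{f_1 f_2 f_3}{f_0} \, \Delta u \dd p_2, \label{equationu} \\
H \sim \| u \|_{L^2}^2, \qquad -H' \sim D(u), \qquad \| u \|_{L^2} \lesssim \dist(u,\mathcal{N}). \label{entropy}
\end{gather}
\end{lemma}

\begin{proof}
We have $f \sim 1$ and $g = -fu$, so that $|u| \sim |g|$ and $H \sim \|u\|_{L^2}^2$. Since $1/\mathfrak{f} \in \mathcal{N}$, the bracket in \eqref{KWE} equals $\Delta u$. Thus \eqref{equationu} is just $\partial_t u = -f^{-2} \partial_t f$.

By Lemma \ref{lemmaresonances}(iv), for any bounded $\phi$,
$$
\int_I \phi \, \partial_t f \dd p = \frac 14 \iint_{I^2} W f_0 f_1 f_2 f_3 \, \Delta \phi \, \Delta u \dd p_0 \dd p_2 .
$$
The choice $\phi = u$ gives $-H' = \int u \, \partial_t f \dd p \sim D(u)$. The choice $\phi \in \mathcal{N}$ shows that $\int \phi \mathfrak{f} g \dd p = - \int \phi u \, \mathfrak{f} f \dd p$ is constant in time, hence zero by \eqref{orthogonality}. So $u$ is orthogonal to $\mathcal{N}$ for the weight $\mathfrak{f} f \sim 1$, and therefore $\| u \|_{L^2} \lesssim \| u - \phi \|_{L^2}$ for all $\phi \in \mathcal{N}$.
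\end{proof}

\section{Properties of the collision kernel}\label{sectionkernel}

\subsection{Pointwise bounds}

\begin{lemma}[Collision frequency]\label{lemmafrequency}
There holds $a \gtrsim \omega^{5/3}$.
\end{lemma}

\begin{proof}
By \eqref{identities}, $W = \omega_0^2 \omega_2^2 \tan^2 \big( \frac{p_2-p_0}4 \big) F_+^{-1/2}$. This is invariant under $p \mapsto 2\pi - p$, so we may assume $p_0 \leq \pi$. Let $r = p_0^{1/3} < \frac 32$, and consider $p_2 = 2\pi - q$ with $\frac r2 < q < r$. Then
$$
\omega_2 \sim r, \qquad \tan \frac{p_2-p_0}4 = \cot \frac{q+p_0}4 \sim \frac 1r, \qquad F_+ = \Big( \cos \frac{p_0}2 - \cos \frac q2 \Big)^2 + 4\omega_0 \omega_2 \lesssim r^4 .
$$
Hence $W \gtrsim r^4$ on an interval of length $\frac r2$, and $a(p_0) \gtrsim r^5 \sim \omega_0^{5/3}$.
\end{proof}

\begin{lemma}[Bounds on $K$]\label{lemmaK}
If $Y = \| \omega^{1/2} u \|_{L^\infty} < \infty$, then
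$$
Ku \lesssim \omega^{\frac 43} Y \qquad \mbox{and} \qquad Ku \lesssim \omega^{\frac 76} \, Y^{\frac{23}{24}} \| u \|_{L^2}^{\frac 1{24}} .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemmaresonances}(iv), $u_2$ and $u_3$ contribute equally to $Ku$.

\medskip
\noindent \underline{The first bound.} Since $|c_0 + c_2| \geq \frac 12 |c_0^2 - c_2^2| = \frac 12 |\omega_0^2 - \omega_2^2|$,
\begin{equation}\label{lowerF}
F_+ \geq \tfrac 14 (\omega_0^2 - \omega_2^2)^2 + 4 \omega_0 \omega_2 \gtrsim \omega_2 (\omega_0 + \omega_2^3).
\end{equation}
Using also $\omega_1 \omega_2 \omega_3 \leq 4 \omega_0$ from \eqref{identities}, we find for $j = 1,3$
\begin{equation}\label{weightedW}
W \omega_j^{-\frac 12} \leq \frac{\omega_0 (\omega_1 \omega_2 \omega_3)^{\frac 12} \omega_2^{\frac 12}}{\sqrt{F_+}} \lesssim \frac{\omega_0^{3/2}}{\sqrt{\omega_0 + \omega_2^3}} \leq 1 .
\end{equation}
The first bound follows, because $\int_0^\infty (\omega_0 + y^3)^{-1/2} \dd y = C \omega_0^{-1/6}$.

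\medskip
\noindent \underline{The second bound.} The contribution of $u_2$, and so that of $u_3$, is at most $\| u \|_{L^1}$. For $u_1$, we fix $p_0$ and $\delta > 0$ and use Lemma \ref{lemmaresonances}(iii). The set where $|p_2 - p_3| < \delta$ has measure at most $4\delta$, so it contributes $O(\delta Y)$ by \eqref{weightedW}. On its complement, the map $p_2 \mapsto p_1$ is at most two-to-one and
$$
\left| \frac{\partial p_1}{\partial p_2} \right| \geq \frac{|c_2 - c_3|}2 = \sin \frac{p_2+p_3}4 \, \sin \frac{|p_2-p_3|}4 \geq \sin^2 \frac{p_2-p_3}4 \gtrsim \delta^2,
$$
so the complement contributes $O(\delta^{-2} \| u \|_{L^1})$. Choosing $\delta^3 = \| u \|_{L^1} / Y \lesssim 1$ gives
$$
Ku \lesssim Y^{\frac 23} \| u \|_{L^1}^{\frac 13} \lesssim Y^{\frac 23} \| u \|_{L^2}^{\frac 13}.
$$
We conclude by multiplying the power $\frac 18$ of this inequality by the power $\frac 78$ of the first bound.
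\end{proof}

\subsection{Weak coercivity}
We begin with the null space of $D$, which was identified in \cite[Theorem 2.2]{LS08}. The proof below has the classical two steps: regularize, then differentiate.

\begin{lemma}[Collisional invariants]\label{lemmainvariants}
If $\psi \in L^2$ and $D(\psi) = 0$, then $\psi \in \mathcal{N}$.
\end{lemma}

\begin{proof}
\underline{Regularity.} We have $\Delta \psi = 0$ for almost every $(p_0,p_2)$. By Lemma \ref{lemmaresonances}(iii), any point of $I$ has a neighborhood $U$ for which there is an open interval $V$ such that $(p_0,p_2) \mapsto (p_0,p_j)$, $j=1,3$, are diffeomorphisms of $U \times V$ onto their images. If $\chi \in C_c^\infty(V)$ has integral $1$, then for almost every $p_0 \in U$,
$$
\psi(p_0) = \int_V \chi(p_2) \, (\psi_2 + \psi_3 - \psi_1) \dd p_2 .
$$
Taking $p_j$ as the integration variable in the term $\psi_j$ moves the dependence on $p_0$ to a smooth kernel. Thus $\psi$ has a representative in $C^\infty(I)$, for which $\Delta \psi = 0$ at every nontrivial resonance.

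\medskip
\noindent \underline{Differentiation.} Define $\Psi \in C^\infty(-1,1)$ by $\psi'(p) = \Psi(\cos \frac p2)$. Differentiating $\Delta \psi = 0$ in $p_2$ with the help of \eqref{derivatives} gives
$$
(c_2 - c_3) \Psi(c_1) + (c_3 - c_1) \Psi(c_2) + (c_1 - c_2) \Psi(c_3) = 0 .
$$
In other words, the points $(c_j,\Psi(c_j))$, $j=1,2,3$, are collinear. As $(p_3,p_2,p_0,p_1)$ is also a nontrivial resonance, the same holds for $j = 0,1,2$:
$$
\Psi(c_1) = \Psi(c_0) + \frac{\Psi(c_2) - \Psi(c_0)}{c_2 - c_0} (c_1 - c_0).
$$
Let $p_2$ decrease to $p_0$. By Lemma \ref{lemmaresonances}(i), $p_1$ tends to $0$, and by continuity it passes through all small positive values. Therefore $\Psi$ has a limit at $1$, and
$$
\Psi(1^-) = \Psi(c_0) + \Psi'(c_0)(1 - c_0) \qquad \mbox{for all } c_0 \in (-1,1).
$$
Differentiating in $c_0$ yields $\Psi'' = 0$, so $\psi(p) = Ap + \phi(p)$ with $A \in \mathbb{R}$ and $\phi \in \mathcal{N}$. Finally $\Delta \psi = \pm 2\pi A$ by Lemma \ref{lemmaresonances}(i), whence $A = 0$.
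\end{proof}

\begin{proposition}[Weak coercivity]\label{propcoercivity}
For every $\eta > 0$ there is $C_\eta$ such that, for all $v \in \omega^{-1/3} L^\infty$,
$$
\dist(v,\mathcal{N}) \leq \eta \| \omega^{\frac 13} v \|_{L^\infty} + C_\eta D(v)^{\frac 12} .
$$
\end{proposition}

\begin{proof}
If not, there are $\eta>0$ and functions $v^n$ with $|v^n| \leq \omega^{-1/3}$ and $\dist(v^n,\mathcal{N}) > \eta + n D(v^n)^{1/2}$. Since $\omega^{-1/3} \in L^2$, this forces $D(v^n) \to 0$. We may assume that $\omega^{1/3} v^n$ converges weakly-$*$ in $L^\infty$. Write
$$
a(p_0) v^n(p_0) = \int_I W \Delta v^n \dd p_2 + \int_I W (v^n_2 + v^n_3 - v^n_1) \dd p_2 .
$$
By the Cauchy-Schwarz inequality, the first integral is $O(D(v^n)^{1/2})$ in $L^2$, so it tends to zero almost everywhere along a subsequence. The second integral converges for each $p_0$. Indeed, the measure $W \omega_j^{-1/3} \dd p_2$ is finite by Lemma \ref{lemmaK}, and its image under $p_2 \mapsto p_j$ has an $L^1$ density by Lemma \ref{lemmaresonances}(iii).

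As $a>0$, the subsequence $v^n$ converges almost everywhere to some $\psi$, and also in $L^2$ by dominated convergence. By \eqref{boundD}, $D(\psi) = 0$. Hence $\psi \in \mathcal{N}$, which contradicts $\dist(v^n,\mathcal{N}) > \eta$.
\end{proof}

\section{Nonlinear stability}\label{sectionnonlinear}

Theorem \ref{mainthm} reduces to the following estimate, whose constant does not depend on $T$.

\begin{proposition}[A priori bound]\label{propapriori}
Let $f$ be as in Lemma \ref{lemmaentropy}. For $\nu \in [0,1]$, set $b = \frac 35 (\nu + \frac 12)$ and $\epsilon = \| \omega^{-\nu} \gin \|_{L^\infty}$. Then, on $[0,T]$,
$$
\| g(t) \|_{L^\infty} + \langle t \rangle^b \big( \| \omega^{\frac 12} g(t) \|_{L^\infty} + \| g(t) \|_{L^2} \big) \lesssim \epsilon .
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By the case $\nu = 0$, we can choose $\epsilon_0 < \frac 14$ so that the bound $|g| \leq \frac 12$ on $[0,T]$ implies $|g| \leq \frac 14$ on $[0,T]$. By continuity, $|g| \leq \frac 14$ on all of $[0,T_*)$. Hence $T_* = \infty$, and the proposition applies for every $T$ and $\nu$.
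\end{proof}

\begin{proof}[Proof of Proposition \ref{propapriori}]
We may assume $\epsilon<\infty$, and work with $u$ since $|u| \sim |g|$. Note that $\frac 3{10} \leq b \leq \frac 9{10}$, and define the finite quantities
$$
N = \sup_{0 \leq t \leq T} \langle t \rangle^b \| \omega^{\frac 12} u(t) \|_{L^\infty}, \qquad M = \sup_{0 \leq t \leq T} \langle t \rangle^b \| u(t) \|_{L^2} .
$$

\noindent \underline{Step 1: Duhamel's formula.} Separating the term $u_0$ in $\Delta u$, equation \eqref{equationu} reads $\partial_t u + \lambda u = S$, where $\lambda(t,p) \sim a(p) \gtrsim \omega^{5/3}$ and $|S| \lesssim Ku$. Therefore $u = w + v$, with
$$
w(t) = e^{-\int_0^t \lambda} \, u|_{t=0}, \qquad v(t) = \int_0^t e^{-\int_s^t \lambda} \, S(s) \dd s .
$$
From $|w| \lesssim \epsilon \, \omega^\nu e^{-c t \omega^{5/3}}$, we get by scaling
\begin{equation}\label{boundw}
\| w \|_{L^\infty} + \langle t \rangle^b \big( \| \omega^{\frac 12} w \|_{L^\infty} + \| w \|_{L^2} \big) \lesssim \epsilon .
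\end{equation}
For $v$, we use that, uniformly in $\kappa > 0$,
$$
\int_0^t e^{-\kappa(t-s)} \langle s \rangle^{-b} \dd s \lesssim \langle t \rangle^{-b} \min(\kappa^{-1}, t).
$$
This holds because $s > \frac t2$ contributes $O(\langle t \rangle^{-b} \min(\kappa^{-1},t))$, while $s < \frac t2$ contributes $O(t e^{-\kappa t/2} \langle t \rangle^{-b})$. Combined with Lemma \ref{lemmaK}, it gives
$$
|v| \lesssim \langle t \rangle^{-b} \min \big( \omega^{-\frac 53}, t \big) \min \big( \omega^{\frac 43} N, \ \omega^{\frac 76} N^{\frac{23}{24}} M^{\frac 1{24}} \big).
$$
In particular, as $\min(\omega^{-5/3},t) \leq \omega^{-4/3} t^{1/5}$,
\begin{equation}\label{boundv}
\omega^{\frac 12} |v| \lesssim \langle t \rangle^{-b} N^{\frac{23}{24}} M^{\frac 1{24}}, \qquad \omega^{\frac 13} |v| \lesssim \langle t \rangle^{-b} N, \qquad |v| \lesssim \langle t \rangle^{\frac 15 - b} N .
\end{equation}
The first of these bounds and \eqref{boundw} give $N \lesssim \epsilon + N^{23/24} M^{1/24}$. By Young's inequality,
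\begin{equation}\label{NM}
N \lesssim \epsilon + M .
\end{equation}

\noindent \underline{Step 2: the entropy.} By \eqref{entropy}, $\| u \|_{L^2} \lesssim \| w \|_{L^2} + \dist(v,\mathcal{N})$. By \eqref{boundD}, $D(v)^{1/2} \lesssim D(u)^{1/2} + \| w \|_{L^2}$. Apply Proposition \ref{propcoercivity} to $v$, and then use \eqref{boundw}, the second bound in \eqref{boundv}, and \eqref{NM}. We obtain, for any $\eta > 0$ and $t \in [0,T]$,
\begin{equation}\label{key}
\langle t \rangle^b \| u(t) \|_{L^2} \leq C \eta M + C_\eta \big( \epsilon + \langle t \rangle^b D(u(t))^{\frac 12} \big).
\end{equation}
Let $\tau$ be a point of $[0,T]$ where $\langle t \rangle^{2b} H(t)$ is maximal, so that
$$
M^2 \sim \langle \tau \rangle^{2b} H(\tau) \sim \langle \tau \rangle^{2b} \| u(\tau) \|_{L^2}^2 .
$$
If $\tau > 0$, the derivative of $\langle t \rangle^{2b} H(t)$ at $\tau$ is nonnegative, hence
$$
D(u(\tau)) \lesssim -H'(\tau) \leq \frac{2b}{\langle \tau \rangle} H(\tau) \lesssim \langle \tau \rangle^{-1-2b} M^2 .
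$$
At $t = \tau$, the inequality \eqref{key} then becomes
$$
M \leq C \eta M + C_\eta \big( \epsilon + \langle \tau \rangle^{-\frac 12} M \big).
$$
Fix $\eta$ with $C\eta \leq \frac 14$, and then $\tau_0>0$ with $C_\eta \langle \tau_0 \rangle^{-1/2} \leq \frac 14$; both depend only on $\beta$ and $\gamma$. If $\tau > \tau_0$, we get $M \lesssim \epsilon$. If $0 \leq \tau \leq \tau_0$, the monotonicity of $H$ gives $M^2 \lesssim \langle \tau_0 \rangle^{2b} H(0) \lesssim \epsilon^2$.

In both cases $M \lesssim \epsilon$, and so $N \lesssim \epsilon$ by \eqref{NM}. Finally, $\| u \|_{L^\infty} \lesssim \epsilon$ follows from \eqref{boundw} and the last bound in \eqref{boundv}, since $b > \frac 15$.
\end{proof}

\begin{remark}[Optimality]\label{remarkoptimal}
By \eqref{identities} and \eqref{lowerF}, $a \lesssim \omega^2 \int_0^\infty (\omega y + y^4)^{-1/2} \dd y \lesssim \omega^{5/3}$. Suppose that $\epsilon < \infty$ and $|\gin| \geq \kappa \omega^\nu$ near $p = 0$, for some $\kappa>0$. For large $t$ and $p \sim t^{-3/5}$, we then have $|w| \gtrsim \kappa t^{\frac 3{10} - b}$, whereas $|v| \lesssim \epsilon t^{\frac 15 - b}$. Hence $\| \omega^{1/2} g(t) \|_{L^\infty} \gtrsim \kappa t^{-b}$ for large $t$, and the exponent in Theorem \ref{mainthm} cannot be improved.
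\end{remark}

\appendix

\section{The resonant manifold}

\begin{lemma}[Nontrivial resonances]\label{lemmaresonances}
For $p_0 \neq p_2$ in $I$, the conditions \eqref{resonance} have a unique solution $(p_1,p_3) \in I^2$, and it depends smoothly on $(p_0,p_2)$. Let $d = |p_2 - p_0|$.
\begin{itemize}
\item[(i)] We have $p_0 + p_1 - p_2 - p_3 = \pm 2\pi$, and the numbers $p_2,p_3$ are either both larger or both smaller than $p_0$ and $p_1$. If $p_0 < p_2$, then $p_1 < d$.
\item[(ii)] There holds
\begin{equation}\label{identities}
\sqrt{F_+} = |c_1 - c_3|, \qquad \omega_1 \omega_3 = \omega_0 \omega_2 \tan^2 \frac d4, \qquad \omega_1 \omega_2 \omega_3 \leq 4 \omega_0 .
\end{equation}
\item[(iii)] For fixed $p_0$,
\begin{equation}\label{derivatives}
\frac{\partial p_1}{\partial p_2} = \frac{c_2 - c_3}{c_1 - c_3}, \qquad \frac{\partial p_3}{\partial p_2} = - \frac{c_1 - c_2}{c_1 - c_3} < 0 .
\end{equation}
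The map $p_2 \mapsto p_1$ is at most two-to-one and has at most two critical points. In particular, preimages of null sets under $p_2 \mapsto p_j$, $j=1,3$, are null. Moreover, the set $\{ p_2 : |p_2 - p_3| < \delta \}$ has measure at most $4\delta$.
\item[(iv)] For fixed $p_0$, the measure $W \dd p_2$ is invariant under $p_2 \leftrightarrow p_3$. The measure $W \dd p_0 \dd p_2$ is also invariant under $(p_0,p_1) \leftrightarrow (p_2,p_3)$, and hence under $p_0 \leftrightarrow p_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We will use two facts. First, by strict concavity of $\omega$ on $I$, an unordered pair $\{x,y\} \subset I$ is determined by $x+y$ and $\omega(x) + \omega(y)$. Second, by the sum-to-product formulas,
\begin{equation}\label{trig}
\omega(x-y)^2 - \big( \omega(x) - \omega(y) \big)^2 = 4 \omega(x) \omega(y) \sin^2 \frac{x-y}4 \qquad \mbox{for } x,y \in I .
\end{equation}

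\noindent \underline{Existence, uniqueness and (i).} By the first fact, a nontrivial resonance has $p_0 + p_1 - p_2 - p_3 = \pm 2\pi$. With the minus sign, $p_2$ and $p_3$ both exceed $p_0 + p_1$; with the plus sign, the two pairs trade roles. Up to the exchange $(p_0,p_1) \leftrightarrow (p_2,p_3)$, we may assume $p_0 < p_2$. Then $p_3 = p_1 + 2\pi - d$ with $0 < p_1 < d$, and the remaining condition is
$$
\omega(p_1) - \omega(d - p_1) = \omega_2 - \omega_0 .
$$
The left-hand side has derivative $\frac 12 (c_1 - c_3) > 0$ in $p_1$, and it increases from $-\omega(d)$ to $\omega(d)$. Since $|\omega_2 - \omega_0| < \omega(d)$ by \eqref{trig}, there is exactly one solution. It is smooth by the implicit function theorem.

\medskip
\noindent \underline{Proof of (ii).} We have $|p_3 - p_1| = 2\pi - d$ and $|\omega_1 - \omega_3| = |\omega_0 - \omega_2|$. Therefore
$$
(c_1 - c_3)^2 + (\omega_1 - \omega_3)^2 = 4 \cos^2 \frac d4 = (c_0 + c_2)^2 + (\omega_0 + \omega_2)^2,
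$$
which gives the first identity, as well as $\omega_2 \leq 2 \cos \frac d4$. The left-hand side of \eqref{trig} takes the same value at $(p_0,p_2)$ and at $(p_1,p_3)$, which gives the second identity. Consequently, $\omega_1 \omega_2 \omega_3 = \omega_0 \omega_2^2 \tan^2 \frac d4 \leq 4 \omega_0$.

\medskip
\noindent \underline{Proof of (iii).} With a dot standing for $\partial/\partial p_2$, we get from \eqref{resonance} that $\dot p_1 = 1 + \dot p_3$ and $c_1 \dot p_1 = c_2 + c_3 \dot p_3$. This is \eqref{derivatives}, the sign coming from (i). Thus $p_2 - p_3$ has derivative larger than $1$ on each of the intervals $(0,p_0)$ and $(p_0,2\pi)$. This proves the bound $4\delta$, and shows that $\dot p_1$, which vanishes only if $p_2 = p_3$, has at most two zeros. Finally, $(p_0,p_1)$ determines $p_2 + p_3 = p_0 + p_1 \pm 2\pi$, as only one of these two numbers can lie in $(0,4\pi)$. By the first fact, it then determines $\{p_2,p_3\}$.

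\medskip
\noindent \underline{Proof of (iv).} For fixed $p_0$, the map $p_2 \mapsto p_3$ is an involution of $I \setminus \{p_0\}$ which leaves $p_1$ unchanged. By \eqref{identities} and \eqref{derivatives},
$$
W(p_0,p_3) \, |\dot p_3| = \frac{\omega_0 \omega_1 \omega_2 \omega_3}{|c_1 - c_2|} \cdot \frac{|c_1 - c_2|}{|c_1 - c_3|} = W(p_0,p_2).
$$
The second invariance is the identity $W(p_0,p_2) = W(p_2,p_0)$, and the third follows by composing the first two.
\end{proof}

\end{document}
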